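\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Delaunay circle patterns and M\"obius vector fields]{A short proof that Delaunay circle patterns form a Lagrangian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

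\begin{document}

\begin{abstract}
Fix a closed oriented surface $S$ of genus $g\geq 2$, and the nerve and intersection angles of a Delaunay circle pattern. By a theorem of Schlenker, the pairs formed by a complex projective structure on $S$ and a pattern with these data make up an analytic manifold of dimension $6g-6$, on which forgetting the pattern is a Lagrangian immersion.

We give a short, self-contained proof that uses no three-dimensional geometry. A first-order deformation is encoded by one M\"obius vector field per triangle. When the angles are fixed, the fields around a vertex differ by elements of a subspace on which the Killing form is real. This makes the integrand of Goldman's form real at every point, and it also supplies the signs for Pak's counting argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Main statements}

\subsection{Circle patterns on projective surfaces}

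Throughout, $S$ is a closed oriented surface of genus $g\geq 2$, with universal cover $\tilde S$. We write $\cT_S$ for its Teichm\"uller space and $\cC_S$ for the space of $\CP^1$-structures on $S$ up to isotopy, which has real dimension $12g-12$.

The Schwarzian derivative $q$ of a $\CP^1$-structure, taken relative to the Fuchsian structure in the same conformal class, identifies $\cC_S$ with $T^*\cT_S$. We let $\omega=d\lambda$ be the cotangent symplectic form. As in \cite[Section 6]{Sch}, the Liouville form $\lambda$ takes the value $\re\int_S q\mu$ on a deformation with Beltrami differential $\mu$.

Given a $\CP^1$-structure, a \emph{disk} is a subset of $\tilde S$ that the developing map sends homeomorphically onto a closed round disk. As in \cite{SY}, it need not embed in $S$.

\begin{definition}[Delaunay circle patterns]
A \emph{Delaunay circle pattern} is a $\pi_1S$-invariant family of disks, finite modulo $\pi_1S$, such that:
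\begin{itemize}
\item the points interior to no disk, called \emph{vertices}, form the lift $\tilde V$ of a finite set $V\subset S$;
\item every disk has at least three vertices on its boundary.
\end{itemize}
\end{definition}

Joining consecutive vertices of each circle gives the \emph{Delaunay decomposition} $\Delta$ of $S$, with one polygonal face for each orbit of disks. The circles of two adjacent faces cross at the ends of their common edge $e$, and the \emph{intersection angle} $\theta(e)\in(0,\pi)$ is the angle between their outward normals. The \emph{nerve} is the graph $\Gamma$ dual to $\Delta$. See \cite[Section 1.5]{SY} for these notions.

\begin{definition}[Admissible weighted graphs]
Let $\Gamma$ be the 1-skeleton of a cell decomposition of $S$, with edge weights $\theta(e)\in(0,\pi)$. The pair $(\Gamma,\theta)$ is \emph{admissible} if the weights add up to $2\pi$ around each face of $\Gamma$, and to more than $2\pi$ along every other contractible cycle. We then write $\cC_{\Gamma,\theta}$ for the space of $\CP^1$-structures endowed with a Delaunay circle pattern of nerve $\Gamma$ and angles $\theta$.
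\end{definition}

\subsection{The space of patterns with given angles}

Our purpose is to give a simple proof of the following result of Schlenker \cite[Theorem 1.7]{Sch}.

\begin{theorem}\label{tm:main}
For every admissible pair $(\Gamma,\theta)$, the space $\cC_{\Gamma,\theta}$ is a real analytic manifold of dimension $6g-6$, and the forgetful map $\cC_{\Gamma,\theta}\to\cC_S$ is an analytic immersion, Lagrangian for $\omega$.
\end{theorem}

An equivalent statement concerns ideal polyhedral surfaces with prescribed dihedral angles in hyperbolic ends. The analogues in \cite{Sch} for other kinds of polyhedral surfaces, and for induced metrics, are not discussed here.

\subsection{The KMT conjecture and earlier results}

The theorem is motivated by the conjecture of Kojima, Mizushima and Tan \cite{KMT}, which in the form considered in \cite{SY} says that $\cC_{\Gamma,\theta}\to\cT_S$ is a homeomorphism.

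For circle packings whose nerve is a triangulation, the manifold and immersion statements are due to Bonsante and Wolf \cite{BW}. For Delaunay patterns, Lam \cite{Lam} showed that angle-preserving deformations are isotropic for the imaginary part of Goldman's form. He deduced that $\cC_{\Gamma,\theta}$ is smooth near every infinitesimally rigid pattern.

Li and Xiang \cite{LX} have recently proposed a proof of the conjecture for packings whose nerve is a triangulation. It includes another approach to rigidity, by mass transport, and does not address general intersection angles.

\section{Arguments}

\subsection{Outline of the proof}

We triangulate the faces of $\Delta$. A first-order motion of the vertices then defines on each triangle $t$ a M\"obius vector field $A_t$, namely the one with the given velocities at its three vertices. Suppose that the motion preserves the angles, and send a vertex $v$ to infinity. The fields of the triangles around $v$ then differ by translations and \emph{real} dilations, and on such fields the Killing form is real (Lemma \ref{lm:key}). The theorem follows in three steps.
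\begin{enumerate}
\item Pairing $A_t$ with the dilation along an edge gives a number whose imaginary part depends only on the oriented edge. If the $\CP^1$-structure is fixed, a count of sign changes shows that these numbers vanish, and the vertices do not move (Section \ref{sc:rigidity}).
\item Interpolating the $A_t$ by a partition of unity gives a de Rham representative of the deformation for which the integrand of Goldman's form is real. So $\omega$ vanishes on angle-preserving deformations (Section \ref{sc:lagrangian}).
\item By (1) and (2), these deformations form a space of dimension at most $6g-6$. This forces the angle equations to have maximal rank (Section \ref{sc:manifold}).
\end{enumerate}

\subsection{Relation to earlier proofs}

In \cite{Sch}, rigidity is proved on a dual polyhedral surface in a de Sitter spacetime. The dimension is obtained from a second rigidity theorem, for edge lengths, together with an adjoint operator. The Lagrangian property comes from the renormalized volume and the Schl\"afli formula.

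A second route combines the rigidity statement of \cite{Sch} with two comparisons of symplectic forms. One is Lam's identification of Goldman's form with Penner's form on the punctured surface \cite[Theorem 1.3]{Lam}. The other is the comparison of Goldman's form with $\omega$ by Kawai \cite{Kaw} and Loustau \cite{Lou}.

None of these results is used below. The main simplification is the pointwise argument in step (2), which takes a few lines and replaces both the volume argument and Lam's identification. The part of the Kawai--Loustau theorem that we need is proved by a direct computation (Lemma \ref{lm:omega}).

Several ideas are borrowed. The count in step (1), with its live vertices and half-integer weights, is Pak's \cite{Pak}, and was carried over to higher genus in \cite{BW}; we add a short step for non-triangular faces. Signs given by an affine function on the link of an ideal vertex appear in \cite[Section 4.4]{Sch}, for prescribed edge lengths. M\"obius fields or transformations attached to triangles are used in \cite{BW,Lam}. Step (3) is Lam's observation \cite[Corollary 1.4]{Lam}.

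\section{Background material}

We fix a point of $\cC_{\Gamma,\theta}$ and work near it. Let $z:\tilde S\to\CP^1$ be the developing map and $\rho$ the holonomy. Put $n=|V|$, and $z_v=z(v)$ for $v\in\tilde V$. Subdivide $\Delta$ by diagonals into a triangulation $\tau$, with lift $\tilde\tau$, and set $\theta=0$ on the diagonals. The edge set $E$ of $\tau$ has $6g-6+3n$ elements.

\subsection{The link of a vertex}

\begin{lemma}\label{lm:link}
Let $v\in\tilde V$, and choose a coordinate in which $z_v=\infty$. Going around $v$, the other vertices of the faces at $v$ develop to distinct points, in cyclic order on the boundary of a convex polygon $P_v\subset\C$. This polygon has one side for each face at $v$. In particular $\tilde\tau$ has no loops or multiple edges, whatever the choice of diagonals.
\end{lemma}

\begin{proof}
The disk of a face at $v$ develops to a half-plane. The other vertices of the face lie in order on a segment of its boundary line, with the half-plane on the left. These segments form a closed polygonal path.

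The developing map is injective on the union of two disks that meet, because its two inverse branches agree on the connected intersection of the images. So each of our half-planes has no vertex of the preceding segment in its interior. The path therefore turns to the right at each corner, by the corresponding angle $\theta(e)\in(0,\pi)$. These angles add up to $2\pi$, so the path is simple and convex.
\end{proof}

\subsection{The angle equations}\label{ssc:angles}

Let $\cM$ be the space of $\CP^1$-structures with $n$ marked points, near the given one, and let $p:\cM\to\cC_S$ forget the points. The holonomy map from $\cC_S$ to the character variety is a local biholomorphism (Hejhal, Earle, Hubbard; see \cite[Theorem 5.1]{Dum}). We choose developing maps that vary smoothly with the structure, with $\rho$ varying holomorphically. Then $\cM$ is a complex manifold of real dimension $12g-12+2n$, with coordinates given by $p$ and by $z_v$ for one lift $v$ of each marked point.

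Let $e=vw$ be an edge of $\tilde\tau$, with positively oriented adjacent triangles $t_-=vw_-w$ and $t_+=vww_+$. Its cross-ratio
\[
X_e=\frac{(z_w-z_{w_-})(z_{w_+}-z_v)}{(z_{w_+}-z_w)(z_{w_-}-z_v)}
\]
is a holomorphic function on $\cM$, and depends only on the image of $e$ in $E$. When $z_v=\infty$ it equals $(z_w-z_{w_-})/(z_{w_+}-z_w)$. Hence $\Theta_e=\arg X_e$ is the signed angle between the circles circumscribed to $t_-$ and $t_+$. We take the branch equal to $\theta(e)$ at the given pattern.

The same expression shows that the product of the $X_e$ around $v$ is $1$. So $\Theta=(\Theta_e)_{e\in E}$ is a real analytic map from $\cM$ to the affine space
\[
\cA=\Big\{\vartheta\in\R^E~:~\sum_{e\ni v}\vartheta_e=2\pi\text{ for all }v\in V\Big\},
\]
where loops are counted twice. These $n$ conditions are independent: the coefficients $c_v$ of a linear relation satisfy $c_v+c_w=0$ on all three sides of every triangle, and so vanish. Thus $\dim\cA=6g-6+2n$, and
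\begin{equation}\label{eq:dim}
\dim_\R\cM-\dim\cA=6g-6 .
\end{equation}

\begin{lemma}\label{lm:level}
Near the given pattern, taking vertices identifies $\cC_{\Gamma,\theta}$ with $\Theta^{-1}(\theta)$.
\end{lemma}

\begin{proof}
A nearby pattern with data $(\Gamma,\theta)$ is determined by its vertices and satisfies $\Theta=\theta$.

Conversely, at a nearby point of $\cM$ each triangle has a circumscribed disk close to the original one, since disks are compact. If $\Theta=\theta$, the triangles of a face have the same disk, and adjacent faces have the prescribed angles. The polygons $P_v$ have moved little and are still convex, so the disks through $v$ cover a punctured neighborhood of $v$ of uniform size. That the open disks cover the rest of the surface, and that no disk acquires a further vertex, are open conditions. So the disks form a Delaunay pattern with data $(\Gamma,\theta)$.
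\end{proof}

We write $W$ for the kernel of $d\Theta$ at the given pattern.

\subsection{M\"obius vector fields}

Let $\fg\cong\mathfrak{sl}_2(\C)$ be the space of holomorphic vector fields on $\CP^1$. In an affine coordinate $Z$ we write them as polynomials of degree at most $2$. Up to a positive factor, the Killing form is
\[
\langle aZ^2+bZ+c,\;a'Z^2+b'Z+c'\rangle=bb'-2ac'-2a'c .
\]
It is invariant under M\"obius transformations.

For an oriented edge $vw$ of $\tilde\tau$, let $H_{vw}\in\fg$ be the field that vanishes at $z_v$ and $z_w$ and has derivative $1$ at $z_w$. Then $H_{wv}=-H_{vw}$. In a coordinate with $z_v=\infty$ we have $H_{vw}=Z-z_w$, which belongs to the real subspace
\[
\fh_v=\{bZ+c~:~b\in\R,\ c\in\C\}.
\]

A tangent vector $\xi$ to $\cM$ gives velocities $\dot z_v$, and a cocycle $u_\gamma=\dot\rho(\gamma)\rho(\gamma)^{-1}\in\fg$ that depends only on $dp(\xi)$. For each triangle $t$ of $\tilde\tau$, let $A_t\in\fg$ be the unique field with $A_t(z_v)=\dot z_v$ at the three vertices of $t$. Differentiating $z_{\gamma v}=\rho(\gamma)z_v$ gives
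\begin{equation}\label{eq:equiv}
A_{\gamma t}=\rho(\gamma)_*A_t+u_\gamma\qquad(\gamma\in\pi_1S).
\end{equation}

\begin{lemma}\label{lm:key}
The form $\langle\cdot,\cdot\rangle$ is real on $\fh_v$. If $\xi\in W$, then $A_t-A_{t'}\in\fh_v$ for any two triangles $t,t'$ with vertex $v$.
\end{lemma}

\begin{proof}
On $\fh_v$ the form equals $bb'$. For the second claim it is enough to consider two triangles $t_-,t_+$ adjacent along an edge $e=vw$. Take $z_v=\infty$. The field $A_{t_-}-A_{t_+}$ vanishes at $z_v$ and $z_w$, so it equals $\kappa H_{vw}$ for some $\kappa\in\C$.

Subtracting $A_{t_+}$ from all velocities does not change the variation of $X_e$. It leaves $z_v,z_w,z_{w_+}$ at rest and gives $z_{w_-}$ the velocity $\kappa(z_{w_-}-z_w)$. Hence $\kappa=d\log X_e(\xi)$, and $\im\kappa=d\Theta_e(\xi)=0$.
\end{proof}

\subsection{Goldman's form and the form $\omega$}

Consider a tangent vector to $\cC_S$, with cocycle $u$. A \emph{primitive} of it is a smooth map $A:\tilde S\to\fg$ such that
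\[
A(\gamma x)=\rho(\gamma)_*A(x)+u_\gamma .
\]
If $A,A'$ are primitives of two tangent vectors, the 2-form $\langle dA\wedge dA'\rangle$ descends to $S$. Up to a real factor, Goldman's form \cite{Gol} on these two vectors is
\[
\Omega=\int_S\langle dA\wedge dA'\rangle .
\]
It does not depend on the primitives. Indeed, two choices of $A$ differ by a $\rho$-equivariant map $B$, and $\langle dB\wedge dA'\rangle=d\langle B,dA'\rangle$ is exact on $S$.

The next lemma does not involve circle patterns. Up to normalization it is contained in \cite{Lou}, which builds on \cite{Kaw}.

\begin{lemma}\label{lm:omega}
$\im\Omega=2\omega$.
\end{lemma}

\begin{proof}
Let $\delta_1,\delta_2$ be real coordinate vector fields on $\cC_S$. Put $F_j=\delta_jz$, regarded locally as a smooth function of $z$. The 2-jet
\[
A_j=F_j+(\partial_zF_j)(Z-z)+\tfrac12(\partial_z^2F_j)(Z-z)^2
\]
is natural under M\"obius changes of coordinate and reproduces elements of $\fg$, so it is a primitive of $\delta_j$. We have $\partial_zA_j=\frac12(\partial_z^3F_j)(Z-z)^2$, and $\langle (Z-z)^2,B\rangle=-2B(z)$ for all $B\in\fg$. Therefore
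\begin{equation}\label{eq:jet}
\Omega(\delta_1,\delta_2)=-\int_S\big(\partial_z^3F_1\,\partial_{\bar z}F_2-\partial_z^3F_2\,\partial_{\bar z}F_1\big)\,dz\wedge d\bar z .
\end{equation}

Let $\zeta$ be the uniformizing map from $\tilde S$ to the upper half-plane, chosen to vary smoothly. Put $G_j=\delta_j\zeta$, so that $\mu_j=\partial_{\bar\zeta}G_j$ is the Beltrami differential of $\delta_j$. With $(\zeta,G_j)$ in place of $(z,F_j)$, formula \eqref{eq:jet} computes the Goldman form $\Omega_0$ of the Fuchsian structures. This form is real: the Fuchsian holonomy and cocycles are real, so the real part of a primitive is again a primitive.

Write $z=h\circ\zeta$, so that $q$ is the Schwarzian of $h$. In the coordinate $\zeta$, the vector field $F_j\partial_z$ has coefficient $\Phi_j=G_j+\delta_jh/h'$. The linearized chain rule for the Schwarzian reads
\[
(h')^2\,\partial_z^3F_j=(\partial_\zeta^3+2q\,\partial_\zeta+q')\,\Phi_j .
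\]
This is an identity between differential operators with holomorphic coefficients, so it applies to smooth fields. The operator on the right sends $\delta_jh/h'$ to $\delta_jq$, both variations being taken at fixed $\zeta$. Thus $(h')^2\partial_z^3F_j=\partial_\zeta^3G_j+Q_j$, where
\[
Q_j=\delta_jq+q'G_j+2q\,\partial_\zeta G_j .
\]
Since $\partial_{\bar\zeta}\Phi_j=\mu_j$, formula \eqref{eq:jet} gives
\begin{equation}\label{eq:diff}
(\Omega_0-\Omega)(\delta_1,\delta_2)=\int_S(Q_1\mu_2-Q_2\mu_1)\,d\zeta\wedge d\bar\zeta .
\end{equation}

Finally, define a complex 1-form on $\cC_S$ by $\Lambda(\delta_j)=\int_Sq\,d\zeta\wedge dG_j=-2i\int_Sq\mu_j$, so that $\im\Lambda=-2\lambda$. Differentiating under the integral and using $\delta_1G_2=\delta_2G_1$, we find
\[
d\Lambda(\delta_1,\delta_2)=\int_S\Big((\delta_1q+q'G_1)\,d\zeta\wedge dG_2-(\delta_2q+q'G_2)\,d\zeta\wedge dG_1+2q\,dG_1\wedge dG_2\Big).
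\]
This is the right-hand side of \eqref{eq:diff}. Hence $\Omega=\Omega_0-d\Lambda$, and we take imaginary parts.
\end{proof}

\section{Projective rigidity}\label{sc:rigidity}

This section proves that a pattern has no first-order deformation with fixed angles in a fixed $\CP^1$-structure.

\begin{proposition}\label{pr:rigid}
If $\xi\in W$ and $dp(\xi)=0$, then $\xi=0$.
\end{proposition}

\subsection{An affine function on each link}

For an oriented edge $vw$ of $\tilde\tau$ and a triangle $t$ with vertex $v$, set
\[
\alpha(vw)=\im\langle A_t,H_{vw}\rangle .
\]
By Lemma \ref{lm:key} this does not depend on $t$. Choosing $t$ to contain the edge shows that $\alpha(wv)=-\alpha(vw)$. Since $dp(\xi)=0$, we have $u=0$ in \eqref{eq:equiv}, so $\alpha$ descends to $S$.

If $z_v=\infty$ and $A_t=aZ^2+bZ+c$, then for every neighbor $w$ of $v$,
\begin{equation}\label{eq:affine}
\alpha(vw)=\ell_v(z_w),\qquad\text{where}\quad \ell_v(Z)=\im(2aZ+b).
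\end{equation}
Call $v$ \emph{live} if the affine function $\ell_v$ is not identically zero, that is, if $\alpha\neq0$ on some edge at $v$. If $v$ is not live then $a=0$, so $A_t$ vanishes at $z_v$ and $\dot z_v=0$. Proposition \ref{pr:rigid} therefore follows from the next lemma.

\subsection{Counting sign changes}

\begin{lemma}\label{lm:count}
No vertex is live.
\end{lemma}

\begin{proof}
\emph{Step 1: choosing the diagonals.}
Call a triangle \emph{null} if $\alpha$ vanishes on its three sides. Suppose that a face $f$ of $\Delta$ contains a null triangle. At each vertex $v$ of that triangle, $\ell_v$ vanishes at two points of the side of $P_v$ given by $f$, hence on that whole side. So the adjacent triangles of $f$ are null as well. By induction all triangles of $f$ are null, and at every corner $v$ of $f$ the function $\ell_v$ vanishes on the corresponding side of $P_v$. We call such a face null.

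We may therefore change the diagonals of a null face and put $\alpha=0$ on the new ones, without affecting \eqref{eq:affine}. We do so by cutting off its corners one at a time, the live ones first. Assign each triangle to the corner at which it was cut off, and assign the last triangle to one of its corners, a live one if possible. Then every null triangle with a live vertex is assigned to one of its live vertices, and each corner of a null face receives at most one triangle.

\emph{Step 2: at most two triangles per live vertex.}
Suppose that live vertices exist. Let $L\subset V$ be the vertex set of a connected component of the subgraph of $\tau$ that they span. Let $T$ be the set of triangles with a vertex in $L$. All live vertices of these triangles belong to $L$. We claim that
\begin{equation}\label{eq:count}
|T|\leq 2|L| .
\end{equation}

Give the corner of a triangle between the edges $vw$ and $vw'$ the weight
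\[
\tfrac12\,|\sgn\alpha(vw)-\sgn\alpha(vw')| .
\]
In each null triangle of $T$, add weight $1$ at the vertex to which it is assigned. Only corners at live vertices carry weight.

Each triangle of $T$ has total weight at least $1$. For a null triangle this holds by construction. Otherwise, let $s_1,s_2,s_3$ be the signs of $\alpha$ along its oriented boundary, with $s_1\neq0$. By the triangle inequality its weight is
\[
\tfrac12\big(|s_1+s_2|+|s_2+s_3|+|s_3+s_1|\big)\geq|s_1|=1 .
\]

Each $v\in L$ has total weight at most $2$. Indeed, along the boundary of the convex polygon $P_v$, the affine function $\ell_v$ goes monotonically from its minimum to its maximum and back. So the weights coming from signs add up to $\max\sgn\ell_v-\min\sgn\ell_v\leq2$. Since $\ell_v\neq0$, it vanishes on at most one side of $P_v$, so the added weight at $v$ is at most $1$. When there is added weight, $\ell_v$ vanishes on a side and does not change sign on $P_v$, so the other weights add up to $1$. This proves \eqref{eq:count}.

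\emph{Step 3: Euler's formula.}
Let $U\subset S$ be the union of the open stars of the vertices of $L$. It is a connected open set, made of $L$, the $m$ open edges with an end in $L$, and the open triangles of $T$. Let $k$ be the number of sides of triangles of $T$ with no end in $L$, counted with multiplicity. Then $3|T|=2m+k$ and $\chi(U)=|L|-m+|T|$. By \eqref{eq:count},
\[
2\chi(U)=2|L|-|T|+k\geq k .
\]

If $k=0$, then $T$ is closed under adjacency and contains every triangle. So $|T|=2n+4g-4>2|L|$, which contradicts \eqref{eq:count}.

If $k>0$, then $\chi(U)>0$, so $U$ is a topological open disk and $k\leq2$. It lifts to a relatively compact open set in the plane $\tilde S$, whose frontier consists of at most two edges and finitely many vertices. By Lemma \ref{lm:link} this frontier contains no cycle. It therefore cannot separate the plane, which is again a contradiction.
\end{proof}

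\begin{remark}
The combinatorial lemma of \cite{Sch} (Lemma 4.1 in the version of August 2025) cannot be used here as stated. A single oriented edge with distinct ends is a non-trivial tight decoration in the sense of that lemma. Its proof assumes that the region formed by the non-null triangles has negative Euler characteristic. The added weights and the case $k>0$ above remove the need for that assumption.
\end{remark}

\section{Lagrangian property}\label{sc:lagrangian}

\begin{proposition}\label{pr:iso}
The form $\omega$ vanishes on $dp(W)$.
\end{proposition}

\begin{proof}
Choose a smooth $\pi_1S$-invariant partition of unity $(\phi_t)$ on $\tilde S$, indexed by the triangles. Take $\phi_t$ supported so close to $t$ that triangles whose supports have a common point have a common vertex.

Let $\xi,\xi'\in W$. By \eqref{eq:equiv}, $A=\sum_t\phi_tA_t$ is a primitive of $dp(\xi)$. Define $A'$ from $\xi'$ in the same way. Given $x\in\tilde S$, let $v$ be a common vertex of the triangles whose supports contain $x$, and let $t_0$ be one of them. At $x$,
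\[
dA=\sum_t(A_t-A_{t_0})\,d\phi_t
\]
takes values in $\fh_v$ by Lemma \ref{lm:key}, and so does $dA'$. Hence $\langle dA\wedge dA'\rangle$ is real at every point. Its integral $\Omega(dp(\xi),dp(\xi'))$ is then real, and Lemma \ref{lm:omega} gives $\omega(dp(\xi),dp(\xi'))=0$.
\end{proof}

\section{Manifold structure}\label{sc:manifold}

\begin{proof}[Proof of Theorem \ref{tm:main}]
By Propositions \ref{pr:rigid} and \ref{pr:iso}, $dp$ embeds $W=\ker d\Theta$ as an isotropic subspace of a symplectic vector space of dimension $12g-12$. So $\dim W\leq6g-6$. By \eqref{eq:dim}, equality holds and $\Theta:\cM\to\cA$ is a submersion at the given pattern.

By Lemma \ref{lm:level} and the analytic implicit function theorem, $\cC_{\Gamma,\theta}$ is, near this pattern, an analytic submanifold of $\cM$ of dimension $6g-6$, with tangent space $W$. The pattern was arbitrary, and the analytic structure of $\cM$ does not depend on our choices, so these local structures are compatible.

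The forgetful map is the restriction of the analytic map $p$. Its differential is injective on $W$, and the image is isotropic of half the dimension of $\cC_S$. It is therefore a Lagrangian immersion.
\end{proof}

\end{document}
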